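\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Ms}{M^{n\times n}_{sym}}
\newcommand{\e}{\varepsilon}
\newcommand{\ra}{\mathsf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Damage-driven fracture with nonconvex potentials]{Damage-driven fracture with nonconvex low-order potentials: $\Gamma$-limit and sharp stability threshold}
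\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bounded deformation, cohesive fracture, $\Gamma$-convergence, phase-field approximation, quasiconvexity at the boundary}

\begin{document}
\begin{abstract}
We compute the $\Gamma$-limit of damage energies in linearized elasticity perturbed by a potential of linear growth, with no convexity assumption, in every dimension and on Lipschitz domains. The smallness condition of the earlier theory is replaced by the positivity of a local stability margin. This condition is equivalent to the basic a priori estimate, and a negative margin at a single point makes the lower $\Gamma$-limit equal to $-\infty$. For convex potentials it imposes no restriction in the interior of the body. For nonconvex ones the surface energy is given by a cell formula and need not be affine in the size of the opening.
\end{abstract}
\maketitle
\tableofcontents

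\section{Introduction}

In the variational approach to fracture \cite{FrM}, cracks are commonly approximated, after Ambrosio and Tortorelli \cite{AT}, by thin regions where a damage variable $v$ weakens the elasticity tensor $\A$. We consider the energies
\begin{equation}\label{Fe}
\F_\e(u,v):=\int_\Omega\Big[v\,\A e(u)\cdot e(u)+\frac{\psi(v)}{\e}+F(x,e(u),v)\Big]dx,\qquad \alpha\e\le v\le1,\quad|\nabla v|\le\frac1\e .
\end{equation}
The potential $F$ grows linearly in the strain and may be negative, as it is when it describes the work of a fluid injected in the crack.

For $F=0$, a residual stiffness of order $\e$ produces in the limit a surface energy that is affine in the size of the opening. This was shown by Dal Maso and Iurlano \cite{DMI} in the anti-plane case and by Focardi and Iurlano \cite{FI} in linearized elasticity. A nonnegative potential modeling plastic slip appears in \cite{ALR}. Caroccia and Van Goethem \cite[Theorem 2.5]{CVG} treated \eqref{Fe} under two structural hypotheses: $F(x,\cdot,0)$ and $F(x,\cdot,1)$ are convex, and $F(x,M,v)\ge-\sigma|M|$ with
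\begin{equation}\label{small}
\sigma<\max_{\lambda\in(0,1)}\frac{2\sqrt{\alpha\psi(\lambda)}}{\sqrt\kappa\,\big(1+2\sqrt{\alpha|\Omega|\psi(\lambda)/\lambda}\big)},
\end{equation}
where $\kappa$ is the ellipticity constant of $\A$. At bounded displacements they obtained the $\Gamma$-limit
\begin{equation}\label{old}
\int_\Omega\big[\A e(u)\cdot e(u)+F(x,e(u),1)\big]dx+\int_{J_u}\big[b+a\,|[u]\odot\nu|_\A+F_\infty(x,[u]\odot\nu)\big]d\Hn .
\end{equation}
Here $|M|_\A:=\sqrt{\A M\cdot M}$, $a:=2\sqrt{\alpha\psi(0)}$, $b:=2\int_0^1\psi$, and $F_\infty$ is the recession function of $F$ at $v=0$. The boundedness of $u$ was later removed by Crismale \cite{Cr}. A related model without the potential, involving more general differential operators, is studied in \cite{ChC}. To our knowledge, the convexity of $F$ and the bound \eqref{small} have not been weakened since.

We remove both hypotheses. To each $x\in\overline\Omega$ we attach a number $m(x)$, the \emph{stability margin}, which measures the least energy per unit strain of a damage pattern localized near $x$. If $m>0$ on $\overline\Omega$, the whole family $\F_\e$ $\Gamma$-converges to
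\[
\Phi(u):=\int_\Omega\bar f(x,e(u))\,dx+\int_{J_u}g(x,[u],\nu_u)\,d\Hn,\qquad u\in SBD^2(\Omega),
\]
where $\bar f$ is a quasiconvex envelope and $g$ is given by a periodic cell problem in which the sound material is rigid. If $m<0$ at one point, the lower $\Gamma$-limit is $-\infty$ at every displacement. We give no general result for the remaining case $\min m=0$, and we show that there the outcome is not determined by $F_\infty$ and $F(\cdot,\cdot,1)$.

In particular, \eqref{small} can be replaced by $\sigma<a/\sqrt\kappa$, and this constant is optimal. For convex potentials $\Phi$ reduces to \eqref{old}, and only the values of $F_\infty$ on $\partial\Omega$ are restricted. For nonconvex ones, in general, no formula of the type \eqref{old} holds.

Several ideas come from earlier work. The condition $m\ge0$ is a quasiconvexity inequality for an integrand of Kohn--Strang type \cite{KS}. On $\partial\Omega$ it is related to quasiconvexity at the boundary \cite{BM} and to its linear growth version \cite{BKK}. The fact that thin damaged layers can absorb a strain at linear cost underlies \cite{BIR}. The lower bound uses the blow-up method \cite{FM}. At jump points we pass to piecewise rigid displacements, as Friedrich, Perugini and Solombrino \cite{FPS} did in the plane by means of the piecewise Korn--Poincar\'e inequality of \cite{Fr,FS}. We need a lattice version of that inequality in dimension $n$, and we prove it in the Appendix.

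\section{Notations and preliminaries}

Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded open set with Lipschitz boundary. The space $SBD^2(\Omega)$ consists of the $u\in L^1(\Omega;\R^n)$ whose distributional strain is a finite measure of the form $Eu=e(u)\,dx+[u]\odot\nu_u\,\Hn\llcorner J_u$, with $e(u)\in L^2$ and $\Hn(J_u)<\infty$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. For a cube $Q$, we write $tQ$ for its concentric dilation. Constants $c,C>0$ may change from line to line.

We use freely the Korn, Korn--Poincar\'e, Sobolev and trace inequalities in $H^1$ and $BD$, and the strict density of $C^\infty(\overline\Omega;\R^n)$ in $BD(\Omega)$; see \cite{Tem,Bab}. Korn's inequality and Rellich's theorem give, for every $\theta>0$,
\begin{equation}\label{ehr}
\|u\|_{L^2}^2\le\theta\|e(u)\|_{L^2}^2+C_\theta\|u\|_{L^1}^2 .
\end{equation}
We also need the following result of Cagnetti, Chambolle and Scardia.

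\begin{theorem}[\cite{CCS}]\label{ccs}
Let $Q$ be a cube and $u\in GSBD^2(Q)$. There are a set $Z\subset Q$ of finite perimeter and $w\in H^1(Q;\R^n)$ such that $w=u$ on $Q\setminus Z$ and
\[
P(Z;Q)+|Z|^{\frac{n-1}n}\le C_n\Hn(J_u),\qquad\int_Q|e(w)|^2\le C_n\int_Q|e(u)|^2 .
\]
\end{theorem}

It will be applied only to products of an $H^1$ function with the characteristic function of a set of finite perimeter.

\subsection{Setting of the problem}

Let $\kappa^{-1}|M|^2\le\A M\cdot M\le\kappa|M|^2$ on $\Ms$, and let $\alpha>0$. The function $\psi$ is continuous and nonincreasing on $[0,\infty)$, positive on $[0,1)$ and zero on $[1,\infty)$. Set
\[
V_\e:=\{v\in W^{1,\infty}(\Omega):\ \alpha\e\le v\le1,\ |\nabla v|\le1/\e\}.
\]
The energy $\F_\e$ is given by \eqref{Fe} on $H^1(\Omega;\R^n)\times V_\e$ and is $+\infty$ on the rest of $L^1\times L^1$. We denote by $\W_\e$ the same energy with $F=0$. All our constructions use the damage profiles
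\begin{equation}\label{profile}
v_{\e,K}:=\min\{1,\ \alpha\e+\dist(\cdot,K)/\e\}\in V_\e,\qquad K\text{ closed}.
\end{equation}
If one imposes $v>\alpha\e$, as in \cite{CVG}, it suffices to write $\alpha\e+\e^2$ in place of $\alpha\e$ here.

\begin{assumption}[On the potential]\label{hyp}
The Borel function $F:\overline\Omega\times\Ms\times[0,1]\to\R$ satisfies:
\begin{itemize}
\item[1)] $|F(x,M,v)|\le\ell(1+|M|)$ for some $\ell>0$;
\item[2)] for a.e.\ $x$, the function $F(x,\cdot,\cdot)$ is continuous at each point of $\Ms\times\{1\}$;
\item[3)] there is a continuous $F_\infty:\overline\Omega\times\Ms\to\R$, positively $1$-homogeneous in $M$, such that for each $\delta>0$ there are $\lambda,C>0$ with
\[
|F(x,M,v)-F_\infty(x,M)|\le\delta|M|+C\qquad\text{whenever }v\le\lambda .
\]
\end{itemize}
\end{assumption}

\begin{remark}
By Dini's theorem, the potentials of \cite[Assumption 2.1]{CVG} satisfy Assumption \ref{hyp} as soon as their recession function is continuous. Without this continuity, \eqref{old} itself can fail. Indeed, the recession function of $(1-v)(|M|-|x_1|^{-1/2})^+$ vanishes on $\{x_1=0\}$. Yet this potential differs from $(1-v)|M|$ by at most $(1-v)|x_1|^{-1/2}$, so the two produce the same $\Gamma$-limit.
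\end{remark}

The energy densities of the sound and of the fully damaged material are
\[
f(x,M):=\A M\cdot M+F(x,M,1),\qquad W(x,M):=\alpha\A M\cdot M+\psi(0)+F_\infty(x,M).
\]
For $x\in\overline\Omega$, the \emph{stability margin} is
\begin{equation}\label{margin}
m(x):=\lim_{r\to0}\ \inf_{\varphi}\ \frac{\int_{\Omega\cap\{e(\varphi)\ne0\}}W(x,e(\varphi)(y))\,dy}{\int_\Omega|e(\varphi)|\,dy},
\end{equation}
where $\varphi\in H^1_0(B_r(x);\R^n)$ and the denominator is nonzero. The limit is monotone. If $x\in\Omega$, by scaling, $m(x)$ is the infimum of the same quotient on $\R^n$ over all compactly supported $\varphi$.

The bulk density of the limit is the symmetric quasiconvex envelope
\[
\bar f(x,M):=\inf\Big\{\int_{(0,1)^n}f(x,M+e(\varphi))\,dy:\ \varphi\in W_0^{1,\infty}((0,1)^n;\R^n)\Big\}.
\]
For $\xi\ne0$ and $|\nu|=1$, call $w\in H^1_{loc}(\R^n;\R^n)$ a \emph{$(\xi,\nu)$-layer} if it is periodic with respect to the edges of some $(n-1)$-dimensional cube $P\subset\nu^\perp$, equals $\xi$ for $y\cdot\nu$ large, and vanishes for $-y\cdot\nu$ large. With $S_w:=\spt e(w)$, the surface density is
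\begin{equation}\label{cell}
g(x,\xi,\nu):=\inf_{w}\frac1{\Hn(P)}\int_{P+\R\nu}\big[\alpha\A e(w)\cdot e(w)+F_\infty(x,e(w))+\psi(\dist(y,S_w))\big]dy,
\end{equation}
the infimum being over all $(\xi,\nu)$-layers of all periods. When $m\ge0$, Lemma \ref{gprop} shows that $g$ is Borel and $|g|\le C(1+|\xi|)$. Hence $\Phi$ is finite on $SBD^2(\Omega)$.

\subsection{Main Theorems}

Set $\F(u,v):=\Phi(u)$ if $u\in SBD^2(\Omega)$ and $v=1$ a.e., and $\F(u,v):=+\infty$ otherwise. Assumption \ref{hyp} is always in force.

\begin{theorem}\label{main}
If $m>0$ on $\overline\Omega$, then $\F_\e$ $\Gamma$-converges to $\F$ in $L^1(\Omega;\R^n)\times L^1(\Omega)$ as $\e\to0$. That is:
\begin{itemize}
\item[a)] if $(u_\e,v_\e)\to(u,v)$ in $L^1$, then $\liminf_{\e\to0}\F_\e(u_\e,v_\e)\ge\F(u,v)$;
\item[b)] for each $u\in SBD^2(\Omega)$ there are $(u_\e,v_\e)\to(u,1)$ in $L^1$ with $\F_\e(u_\e,v_\e)\to\Phi(u)$.
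\end{itemize}
\end{theorem}

The hypothesis on $m$ is sharp in the following sense.

\begin{theorem}\label{sharp}
\leavevmode
\begin{itemize}
\item[a)] One has $m>0$ on $\overline\Omega$ if and only if there are $c,C>0$ such that
\begin{equation}\label{apriori}
\F_\e(u,v)\ge c\,\W_\e(u,v)-C\big(1+\|u\|_{L^1}+\e\|u\|_{L^1}^2\big)
\end{equation}
for all small $\e$ and all $(u,v)$. In this case, if $\e\to0$ and $\|u_\e\|_{L^1}+\F_\e(u_\e,v_\e)^+$ stays bounded, a subsequence of $(u_\e,v_\e)$ converges in $L^1$ to some $(u,1)$ with $u\in SBD^2(\Omega)$.
\item[b)] If $m(x_0)<0$ for some $x_0\in\overline\Omega$, there is a sequence $\e_k\to0$ such that
\[
\big(\Gamma\text{-}\lim_k\F_{\e_k}\big)(u,1)=-\infty\qquad\text{for every }u\in L^1(\Omega;\R^n).
\]
If $x_0\in\Omega$, or if $\partial\Omega$ is $C^1$ near $x_0$, this holds for every sequence $\e_k\to0$.
\end{itemize}
\end{theorem}

In many cases the hypothesis and the limit are explicit.

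\begin{corollary}\label{convex}
Let $G(x,M):=a|M|_\A+F_\infty(x,M)$.
\begin{itemize}
\item[a)] If $G(x,M)>0$ for all $M\ne0$, then $m(x)>0$. In particular, Theorem \ref{main} applies if $F\ge-\sigma|M|$ with $\sigma<2\sqrt{\alpha\psi(0)/\kappa}$. This constant is optimal, even among linear potentials.
\item[b)] Let $F_\infty(x,\cdot)$ be convex. Then $g(x,\xi,\nu)=b+G(x,\xi\odot\nu)$. If $x\in\Omega$, then $m(x)>0$. If $x\in\partial\Omega$ and $\partial\Omega$ is $C^1$ near $x$, with normal $\nu_\Omega$, then $m(x)$ is positive (resp.\ negative) whenever $\min_{|\xi|=1}G(x,\xi\odot\nu_\Omega(x))$ is positive (resp.\ negative).
\end{itemize}
\end{corollary}

The two parts of Theorem \ref{main} are proved in Sections \ref{s:inf} and \ref{s:sup}, and Theorem \ref{sharp} in Section \ref{s:sharp}. Section \ref{s:appl} contains the proof of Corollary \ref{convex} and the examples.

\section{Liminf inequality}\label{s:inf}

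Here we prove Theorem \ref{main} a). The energy density has no sign, so we begin with an integral bound from below. For matrices and vectors we write
\[
\br M:=|M|+|M|^2,\qquad\br M_\e:=\e^{-1}\br{\e M},\qquad W_\e(x,M):=\e^{-1}W(x,\e M).
\]
The continuity and homogeneity of $F_\infty$ give, for all $\theta,\e>0$,
\begin{equation}\label{cont}
|W_\e(x,M')-W_\e(x,M)|\le\theta\br M_\e+C_\theta\br{M'-M}_\e .
\end{equation}

\subsection{A G\aa rding inequality}

The first lemma trades a small diffuse strain for thin damaged layers.

\begin{lemma}\label{convert}
Let $O$ be bounded and open, and let $V$ be continuous on $O\times\Ms$ with $|V(x,M)|\le L(1+|M|^2)$. Set $\widehat V(x,M):=\min\{V(x,M),C_nL\br M\}$, with $C_n$ a large dimensional constant. Given $\varphi\in H^1(\R^n;\R^n)$ and $\delta>0$, there are $\tilde\varphi\in\varphi+H^1_0(O;\R^n)$, supported in the $\delta$-neighborhood of $\spt\varphi$, and an open set $U\subset O$ such that
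\[
e(\tilde\varphi)=0\ \text{in }U,\qquad\int_{O\setminus U}V(x,e(\tilde\varphi))\le\int_O\widehat V(x,e(\varphi))+\delta .
\]
\end{lemma}

\begin{proof}
Approximate in measure the set where $\widehat V(x,e(\varphi))\neq V(x,e(\varphi))$ by a finite union $O'\subset O$ of dyadic cubes. It suffices to modify $\varphi$ in $O'$ so that $\int_{O'\setminus U}(1+|e(\tilde\varphi)|^2)$ is at most $C_n\int_{O'}\br{e(\varphi)}$ plus an arbitrarily small error.

Divide $O'$ into open cubes $q$ of side $s$, and let $t_q^2$ be the mean of $|e(\varphi)|^2$ on $q$. If $t_q=0$, put $q$ in $U$. If $t_q\ge1/4$, leave $\varphi$ unchanged on $q$. Otherwise let $\ra$ be the rigid motion given by Korn's inequality on $q$, and set
\[
\tilde\varphi:=\ra+\zeta(\varphi-\ra),\qquad\zeta:=\Big(1-\frac{\dist(\cdot,\partial q)}{t_qs}\Big)^+.
\]
Put the interior of $\{\zeta=0\}$ in $U$. We have $|\{\zeta>0\}|\le Ct_q|q|$, and the trace and Korn inequalities give $\int_{\{\zeta>0\}}|\varphi-\ra|^2\le Ct_qs^2\int_q|e(\varphi)|^2$. Thus in all cases
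\[
\int_{q\setminus U}(1+|e(\tilde\varphi)|^2)\le C(t_q+t_q^2)|q|.
\]
Finally, $\sum_q(t_q+t_q^2)|q|\to\int_{O'}\br{e(\varphi)}$ as $s\to0$.
\end{proof}

\begin{lemma}\label{local}
Let $O$ be open, $V$ Borel with $|V(x,M)|\le L\br M$, $z\in H^1(\R^n;\R^n)$, $r>0$ and $\theta\in(0,1)$. Suppose that $\int_OV(x,e(\varphi))\ge0$ whenever $\varphi\in H_0^1(Q;\R^n)$ and $Q$ is a cube of side $r$ meeting $\spt z$. Then, for every cube $Q$ of side $r$ and $Q':=(1-\theta)Q$,
\begin{equation}\label{onecube}
\int_{O\cap Q'}V(x,e(z))\ge-C\int_{O\cap Q\setminus Q'}\big[\br{e(z)}+\br{z/(\theta r)}\big].
\end{equation}
Moreover, if $\phi\in C(\R^n;[0,1])$ oscillates by at most $\theta$ on cubes of side $r$, then
\begin{equation}\label{allcubes}
\int_O\phi\,V(x,e(z))\ge-C\theta\int_O\br{e(z)}-C\int_O\br{z/(\theta r)}.
\end{equation}
The constant $C$ depends only on $n$ and $L$.
\end{lemma}

\begin{proof}
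For \eqref{onecube}, test with $\zeta z$, where $\zeta$ is a cut-off between $Q'$ and $Q$. Then multiply \eqref{onecube}, written for the cube of center $y$, by $r^{-n}\phi(y)$ and integrate in $y$. A point $x$ receives the weight $\phi(x)+O(\theta)$ on the left and $O(\theta)$ on the right.
\end{proof}

\emph{For the rest of this section we assume $m>0$ on $\overline\Omega$.} By compactness and the continuity of $F_\infty$, there are $c_0,r_0>0$ such that $V:=W-c_0|M|$ satisfies $\int_{\Omega\cap\{e(\varphi)\ne0\}}V(x,e(\varphi))\,dx\ge0$ whenever $\spt\varphi$ has diameter less than $r_0$. Since $V(x,0)>0$, Lemma \ref{convert} gives $\int_\Omega\widehat V(x,e(\varphi))\ge0$ for the same $\varphi$. So Lemma \ref{local} applies to $\widehat V$ for small $r$. We use it for the function $\e z$, noting that
\begin{equation}\label{Vhat}
\e^{-1}\widehat V(x,\e M)=\min\{W_\e(x,M)-c_0|M|,\ C\br M_\e\}.
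\end{equation}
For all $z\in H^1(\Omega;\R^n)$, Borel sets $D\subset\Omega$, $\phi\in C(\overline\Omega;[0,1])$ and $\theta\in(0,1)$, we obtain
\begin{equation}\label{garding}
\int_D\phi\big[W_\e(x,e(z))-c_0|e(z)|\big]\ge-C\int_{\Omega\setminus D}\phi\br{e(z)}_\e-C\theta\int_\Omega\br{e(z)}_\e-C_{\theta,\phi}\int_\Omega\br z_\e .
\end{equation}

Given $(u,v)\in H^1\times V_\e$, set $D:=\{v\le\sqrt\e\}$, $E:=\{v\le1/2\}$ and $\W:=\W_\e(u,v)$. The definition of $\W_\e$ and the Cauchy--Schwarz inequality yield
\begin{equation}\label{basic}
\begin{gathered}
\frac{|E|}\e+\int_E\br{e(u)}_\e+\int_{\Omega\setminus E}|e(u)|^2\le C\W,\\
\int_{E\setminus D}|e(u)|+\e\int_{\Omega\setminus D}|e(u)|^2\le C\e^{1/4}\W .
\end{gathered}
\end{equation}
The first line also holds on subsets, with the localized energy. Define
\[
f_\e:=\big[v\A e(u)\cdot e(u)+F(x,e(u),v)\big]\one_{\Omega\setminus E},\qquad d_\e:=W_\e(x,e(u))\one_D+\frac{\psi(v)}\e\one_{\Omega\setminus D}.
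\]
Then $f_\e\ge-C$, and $|d_\e|$ is at most $C$ times the integrand of $\W_\e$. From \eqref{basic}, Assumption \ref{hyp} and the continuity of $\psi$,
\begin{equation}\label{split}
\F_\e(u,v)\ge\int_\Omega f_\e+\int_\Omega d_\e-o(1)\W,
\end{equation}
where $o(1)\to0$ as $\e\to0$, uniformly in $(u,v)$.

\begin{proposition}\label{coercive}
Estimate \eqref{apriori} holds.
\end{proposition}

\begin{proof}
Fix $\theta>0$. For small $\e$, \eqref{basic} gives $\int_{\Omega\setminus D}\br{e(u)}_\e\le\theta\W+C_\theta$ and $\int_\Omega\br{e(u)}_\e\le C(\W+1)$. Combine \eqref{split} with \eqref{garding} for $\phi=1$ and $z=u$, and estimate $\e\|u\|_{L^2}^2$ by \eqref{ehr}. This gives
\[
\F_\e(u,v)\ge c_0\int_D|e(u)|-C\theta\W-C_\theta\big(1+\|u\|_{L^1}+\e\|u\|^2_{L^1}\big).
\]
The growth of $F$ also gives $\F_\e(u,v)\ge\frac12\W-\ell\int_D|e(u)|-C$. Add $\ell$ times the first inequality to $c_0$ times the second, and take $\theta$ small.
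\end{proof}

\subsection{The energy away from the jump set}

To prove Theorem \ref{main} a) we may consider a sequence $\e\to0$ along which $(u_\e,v_\e)\to(u,v)$ in $L^1$ and $\F_\e(u_\e,v_\e)$ is bounded above. By Proposition \ref{coercive}, $\W_\e(u_\e,v_\e)$ is bounded. We recall the compactness theorem for $F=0$ (\cite[Theorem 2.6]{CVG}, after \cite{FI}): if $\|u_\e\|_{L^1}+\W_\e(u_\e,v_\e)$ is bounded, then along a subsequence
\begin{equation}\label{comp}
(u_\e,v_\e)\to(u,1)\text{ in }L^1,\qquad u\in SBD^2(\Omega),\qquad e(u_\e)\one_{\{v_\e>1/2\}}\rightharpoonup e(u)\text{ in }L^2 .
\end{equation}
It is stated there for convex $\psi$. This suffices, since $\psi(t)\ge\int_t^1\psi$ and the right-hand side is convex.

Let $D,E,f_\e,d_\e$ now refer to $(u_\e,v_\e)$. Passing to a subsequence, we may assume that:
\begin{itemize}
\item the integrands of $\W_\e(u_\e,v_\e)$ converge weakly$^*$ on $\overline\Omega$ to a measure $\pi$, and $d_\e$ converges to a signed measure $\mu$;
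\item $|e(u_\e)|\one_{\Omega\setminus E}\rightharpoonup\bar e$ in $L^2$, and $e(u_\e)$ generates a Young measure $(Y_x)$.
\end{itemize}
By \eqref{split},
\begin{equation}\label{split2}
\liminf_\e\F_\e(u_\e,v_\e)\ge\liminf_\e\int_\Omega f_\e+\mu(\overline\Omega).
\end{equation}
Let $\mu^J$ be the density of $\mu$ with respect to $\Hn\llcorner J_u$.

\begin{proposition}\label{bulk}
We have $\liminf_\e\int_\Omega f_\e\ge\int_\Omega\bar f(x,e(u))$ and $\mu(\overline\Omega)\ge\int_{J_u}\mu^J\,d\Hn$.
\end{proposition}

\begin{proof}
\textbf{Step one:} \emph{the singular part of $\mu$.} Apply \eqref{garding} to $z=u_\e-\tilde u$, with $\tilde u\in C^\infty(\overline\Omega;\R^n)$. By \eqref{ehr}, \eqref{cont} and \eqref{basic}, in the limit
\[
\int\phi\,d\mu\ge-C\int_\Omega\phi\,(\bar e+|e(\tilde u)|)-C\theta\big(1+\|e(\tilde u)\|_{L^1}\big)-C_{\theta,\phi}\|u-\tilde u\|_{L^1}.
\]
Let $\tilde u\to u$ strictly in $BD(\Omega)$, and then let $\theta\to0$. We get $\mu\ge-C(\bar e\,dx+|Eu|)$ on $\overline\Omega$. Hence the part of $\mu$ that is singular with respect to $dx+\Hn\llcorner J_u$ is nonnegative. For the second assertion it remains to prove $d\mu/dx\ge0$.

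\smallskip
\textbf{Step two:} \emph{a Sobolev replacement.} Let $x_0\in\Omega$ be a Lebesgue point of $d\pi/dx$ and $d\mu/dx$ at which the singular parts of both measures have density zero. Let $Q$ be the cube of center $x_0$ and small side $r$. For small $\e$, the part of $\W_\e$ in $Q$ is at most $Cr^n$. The coarea formula and $|\nabla v_\e|\le1/\e$ provide $t_\e\in(\frac12,\frac34)$ with $P(\{v_\e>t_\e\};Q)\le Cr^n$. Apply Theorem \ref{ccs} to $u_\e\one_{\{v_\e>t_\e\}}$ and add $\{v_\e\le t_\e\}$ to the exceptional set. For small $\e$ we find $w_\e\in H^1(Q;\R^n)$ and $Z_\e$ with
\begin{equation}\label{repl}
w_\e=u_\e\text{ on }Q\setminus Z_\e,\qquad P(Z_\e;Q)+\int_Q|e(w_\e)|^2\le Cr^n,\qquad|Z_\e|\le Cr^{n+1}.
\end{equation}
Since $u_\e$ is bounded in $L^1$, Korn's inequality shows that $w_\e$ is bounded in $H^1(Q)$.

\smallskip
\textbf{Step three:} \emph{the elastic energy.} Along a further subsequence, $Z_\e\to Z$ in measure and $\nabla w_\e$ generates a gradient Young measure. On $Q\setminus Z$ its image under symmetrization is $Y_x$, whose barycenter is $e(u)(x)$ by \eqref{comp}. Young measures generated by gradients bounded in $L^2$ satisfy, at a.e.\ point, Jensen's inequality for all quasiconvex functions that are bounded below and grow at most quadratically \cite{KP}. Hence
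\begin{equation}\label{jensen}
\int f(x,M)\,dY_x(M)\ge\bar f(x,e(u)(x))
\end{equation}
a.e.\ in $Q\setminus Z$. The set where \eqref{jensen} fails thus has density zero at a.e.\ $x_0$, so it is negligible. By Assumption \ref{hyp} 2), $f_\e-f(x,e(u_\e))\to0$ in measure. As both terms are bounded below, a truncation argument gives $\liminf\int_\Omega f_\e\ge\int_\Omega\int f\,dY_x\,dx$. This proves the first assertion.

\smallskip
\textbf{Step four:} \emph{the absolutely continuous part of $\mu$.} The function $z_\e:=u_\e-w_\e$ vanishes outside $Z_\e$, hence on half of $Q$. By \eqref{basic}, \eqref{repl} and the Sobolev inequality in $BD$,
\[
\int_Q|z_\e|\le C|Z_\e|^{1/n}\int_Q|e(z_\e)|\le Cr^{n+1+1/n},\qquad\limsup_\e\int_{Q\setminus D}\br{e(z_\e)}_\e\le Cr^{n+1/2}.
\]
Moreover, $\e\|z_\e\|^2_{L^2(Q)}\to0$ by \eqref{ehr}, and $\int_{Q\cap D}\br{e(w_\e)}_\e\to0$. Fix $\theta$, set $Q':=(1-\theta)Q$, and choose $r$ with $\pi(\partial Q')=0$. Inequality \eqref{onecube} for $\e z_\e$, together with \eqref{Vhat} and \eqref{cont}, gives
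\[
\mu(Q')\ge-C\pi(\overline Q\setminus Q')-C_\theta r^{n+1/n}.
\]
Divide by $r^n$, and let $r\to0$ and then $\theta\to0$. We obtain $\frac{d\mu}{dx}(x_0)\ge0$.
\end{proof}

\subsection{The energy on the jump set}

In view of \eqref{split2} and Proposition \ref{bulk}, the next result completes the proof of Theorem \ref{main} a).

\begin{proposition}\label{surface}
For $\Hn$-a.e.\ $x_0\in J_u$ we have $\mu^J(x_0)\ge g(x_0,[u](x_0),\nu_u(x_0))$.
\end{proposition}

\begin{proof}
\textbf{Step one:} \emph{blow-up.} Write $\xi:=[u](x_0)$, choose coordinates with $\nu_u(x_0)=e_n$, and let $Q:=(-\frac12,\frac12)^n$. For $\Hn$-a.e.\ $x_0\in J_u$, as $r\to0$,
\[
u(x_0+r\,\cdot)-u^-(x_0)\to u_0:=\xi\one_{\{y_n>0\}}\quad\text{in }L^1_{loc},
\]
and the measures $r^{1-n}\pi(x_0+r\,\cdot)$ and $r^{1-n}\mu(x_0+r\,\cdot)$ converge to finite multiples of $\Hn\llcorner\{y_n=0\}$. The second multiple is $\mu^J(x_0)$.

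A diagonal argument gives sequences $r,\e\to0$ with $\tau:=\e/r\to0$ and the properties below; we omit the index $k$ from these three parameters. The functions $u_k:=u_\e(x_0+r\,\cdot)-u^-(x_0)$ converge to $u_0$ in $L^1(3Q)$. The functions $v_k:=v_\e(x_0+r\,\cdot)$ satisfy $|\nabla v_k|\le1/\tau$ and $v_k/r\ge\alpha\tau$. The densities
\[
p_k:=\frac{v_k}r|e(u_k)|^2+\frac{\psi(v_k)}\tau
\]
are bounded in $L^1(3Q)$, and $\limsup_k\int_Kp_k\le C\Hn(K\cap\{y_n=0\})$ for compact $K\subset3Q$. Finally, with $D_k:=\{v_k\le\sqrt\e\}$ and $G_k(M):=\alpha\tau\A M\cdot M+F_\infty(x_0,M)$,
\begin{equation}\label{blow}
\limsup_k\int_Q\Big[G_k\big(e(u_k)\one_{D_k}\big)+\frac{\psi(v_k)}\tau\Big]\le\mu^J(x_0).
\end{equation}
We fix $\lambda,\rho\in(0,\frac1{20})$. Below, $C$ does not depend on them, and $o(1)$ refers to $k\to\infty$ with $\lambda,\rho$ fixed.

\smallskip
\textbf{Step two:} \emph{making the sound material rigid.} Consider the grid of closed cubes of side $h:=\lambda\tau/(3\sqrt n)$. A cube $q$ meeting $2Q$ is \emph{sound} if $v_k>\lambda$ on $3q$. If it is not sound, then $v_k\le2\lambda$ on $3q$, so there are at most $C_\lambda h^{1-n}$ such cubes. For sound $q$ choose a rigid motion $\ra_q$ with
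\begin{equation}\label{kornq}
\|u_k-\ra_q\|_{L^2(3q)}\le Ch\|e(u_k)\|_{L^2(3q)}.
\end{equation}
If $q,q'$ are sound and touch, then $\sup_q|\ra_q-\ra_{q'}|^2\le hr\,\omega(q)$, where
\[
\omega(q):=\frac{C}{rh^{n-1}}\int_{5q\cap\{v_k>\lambda\}}|e(u_k)|^2 .
\]
Add $1$ to $\omega(q)$ if $q$ touches a cube outside the sound family. The total weight is at most $C_\lambda h^{1-n}$.

Rescale the grid to unit size and apply Proposition \ref{rigid} to the motions $\ra_q/\sqrt{hr}$, with $R=3/h$. The resulting error is $C_\theta\sqrt r$. We let $\theta\to0$ so slowly with $k$ that this tends to zero. Thus, after discarding $o(h^{1-n})$ sound cubes, we are left with a family $\cP$ each of whose connected components $P$ carries a rigid motion $\ra_P$ with
\begin{equation}\label{close}
\sup_{3q}|\ra_q-\ra_P|\le\delta_k\quad\text{for all }q\subset P,\qquad\delta_k\to0 .
\end{equation}

The components cover $2Q$ up to a set of measure $O(\tau)$, the sum of their perimeters is at most $C_\lambda$, and $\sum_P\|\ra_P-u_0\|_{L^1(P)}\to0$. Fix $\beta>0$. By the isoperimetric inequality, the components with $|P|<\beta$ have total volume at most $C_\lambda\beta^{1/n}$. If $|P|\ge\beta$, then $u_0$ equals a constant $c_P\in\{0,\xi\}$ on half of $P$, and so $\sup_{3Q}|\ra_P-c_P|\le C_\beta\,o(1)$. Let $\beta\to0$ slowly, and replace $\ra_P$ by $c_P$ on these components. Then \eqref{close} persists with a new $\delta_k\to0$. In addition, $\sum_P|P\cap\{\ra_P\ne u_0\}|\to0$.

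Let $(\zeta_q)$ be a partition of unity with $\spt\zeta_q\subset2q$ and $|\nabla\zeta_q|\le C/h$. Writing $P(q)$ for the component containing $q$, define on $Q$
\[
w:=u_k+\sum_{q\in\cP}\zeta_q\,(\ra_{P(q)}-u_k).
\]
Let $N$ be the union of the cubes $3q$ such that $q$ meets $2Q$ and $q\notin\cP$. Then $w=\ra_{P(q)}$ on each grid cube $q\not\subset N$. Moreover $N\subset\{v_k\le2\lambda\}\cup N_1$, where $N_1$ is a union of grid cubes with $|N_1|=o(\tau)$. In particular $|N|\le C\tau$. By \eqref{kornq} and \eqref{close},
\[
\tau\int_{N\cap Q}|e(w)-e(u_k)|^2\le C\tau\int_{3Q\cap\{v_k>\lambda\}}|e(u_k)|^2+C\tau\frac{\delta_k^2}{h^2}|N|\to0 .
\]
Also $D_k\cap Q\subset N$ for large $k$, and $\tau\int_{Q\setminus D_k}|e(u_k)|^2\le C\sqrt\e$. Since $e(w)-e(u_k)\one_{D_k}$ vanishes outside $N$, we conclude that
\begin{equation}\label{wclose}
\int_Q\br{e(w)-e(u_k)\one_{D_k}}_\tau\to0 .
\end{equation}
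By \eqref{cont}, we may replace $e(u_k)\one_{D_k}$ with $e(w)$ in \eqref{blow}.

\smallskip
\textbf{Step three:} \emph{adjusting the boundary values.} Let $\bar u:=\xi\min\{1,y_n^+/\tau\}$ and $z:=w-\bar u$. Step two and \eqref{ehr} give
\begin{equation}\label{zsmall}
|\{z\ne0\}|+\|z\|_{L^1(Q)}+\tau\|z\|^2_{L^2(Q)}\to0 .
\end{equation}
On $Q$ set $t:=\dist(\cdot,\partial Q)$ and $A:=\{t<5\rho\}$. By \eqref{wclose} and the bound on $p_k$,
\begin{equation}\label{shell}
\frac{|N\cap A|}\tau+\int_A\big[\br{e(w)}_\tau+\br{e(\bar u)}_\tau\big]\le C\rho+o(1).
\end{equation}
Korn's inequality for a cut-off of $z$, together with \eqref{zsmall}, then gives $\tau\int_{\{\rho<t<4\rho\}}|\nabla z|^2\le C\rho+o(1)$.

Let $\zeta$ be a cut-off equal to $0$ on $\{t\le3\rho\}$ and to $1$ on $\{t\ge4\rho\}$. For $s\in(\rho,2\rho)$ define
\[
w':=\bar u+\zeta z+(1-\zeta)\,z\,\min\Big\{1,\frac{(t-s)^+}{\tau|z|}\Big\}.
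\]
Then $w'=\bar u$ on $\{t\le s\}$, and $w'=w$ on $\{t>s\}\setminus Z$, where $Z:=\{s<t<4\rho,\ t<s+\tau|z|\}$. The last term of $w'$ involves the projection of $z$ on a ball, so
\[
|\nabla(w'-\bar u)|\le|\nabla z|+C/\tau+C|z|/\rho .
\]

Let $N_2$ be the union of the grid cubes meeting $A\cap\{0\le y_n\le\tau\}$. Consider the grid cubes $q\not\subset N\cup N_2$ that meet $\{\rho\le t\le4\rho\}$ and on which $z\not\equiv0$. On each of them $z$ is affine. Let $N_3$ be the union of those that meet $\{s\le t\le s+\tau\sup_q|z|\}$. A given cube is selected for a set of $s$ of length at most $C\tau(1+\sup_q|z|)$. Averaging in $s$ and using \eqref{zsmall}, we can choose $s$ so that
\[
|N_3|\le\frac{C\tau}\rho\big(|\{z\ne0\}|+\|z\|_{L^1}\big)=o(\tau).
\]
We have $Z\subset N\cup N_2\cup N_3$. Hence $e(w')=0$ a.e.\ outside the closed set $S:=(N\cap\{t\ge\rho\})\cup N_2\cup N_3$, and $|S\cap A|\le(C\rho+o(1))\tau$. It follows that $\int_A\br{e(w')}_\tau\le C\rho+o(1)$. Together with \eqref{shell}, this gives
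\begin{equation}\label{strainw}
\int_QG_k(e(w'))\le\int_QG_k(e(w))+C\rho+o(1).
\end{equation}

\smallskip
\textbf{Step four:} \emph{the dissipation.} The $\tau$-neighborhood of $N_1\cup N_3$ has volume at most $C_\lambda|N_1\cup N_3|=o(\tau)$. That of $N_2$ has volume at most $C\rho\tau$. Let $d$ be the distance from $\{v_k\le2\lambda\}\cap\{t\ge\rho\}$. Then $\{d<\tau\}\subset Q$ and $v_k\le2\lambda+d/\tau$. A covering argument gives
\[
|\{d<\tau\}|\le C|\{d<\tau/4\}|\le C|Q\cap\{v_k\le1/2\}|\le C\tau .
\]
If $\omega_\psi$ denotes the modulus of continuity of $\psi$, we deduce
\begin{equation}\label{dissw}
\frac1\tau\int_{\R^n}\psi\Big(\frac{\dist(y,S)}\tau\Big)dy\le\int_Q\frac{\psi(v_k)}\tau+C\omega_\psi(2\lambda)+C\rho+o(1).
\end{equation}
Extend $w'$ periodically in $y_1,\dots,y_{n-1}$, and by $\bar u$ for $|y_n|\ge\frac12$. Then $w'(\tau\,\cdot)$ is a $(\xi,e_n)$-layer. Since $\psi(\dist(y,\cdot))$ is subadditive on sets, its energy in \eqref{cell} is at most the sum of the left-hand sides of \eqref{strainw} and \eqref{dissw}. By \eqref{blow},
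\[
g(x_0,\xi,e_n)\le\mu^J(x_0)+C\omega_\psi(2\lambda)+C\rho .
\]
Let $\lambda,\rho\to0$.
\end{proof}

\section{Limsup inequality}\label{s:sup}

We still assume $m>0$. Let $\F''(u)$ be the upper $\Gamma$-limit of $\F_\e$ at $(u,1)$; it is lower semicontinuous in $L^1$. Let $\Psi$ be defined like $\Phi$, with $f$ in place of $\bar f$. We first compare $\F''$ with $\Psi$ on regular functions, and then conclude by density and relaxation.

\subsection{Recovery sequence for polyhedral cracks}

Let $w$ be a $(\xi,\nu)$-layer and let $S^\beta$ be the closed $\beta$-neighborhood of $S_w$. On each component of $\R^n\setminus S_w$, the function $w$ is a rigid motion. Since $\xi\ne0$, the two half-spaces on which $w$ is constant lie in different components. Mollifying the characteristic function of the upper component gives a smooth periodic $\chi$ with
\begin{equation}\label{chi}
\nabla\chi=0\text{ outside }S^\beta,\qquad\chi=1\text{ for }y\cdot\nu\text{ large},\qquad\chi=0\text{ for }-y\cdot\nu\text{ large}.
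\end{equation}
Replacing $S_w$ by $S^\beta$ in \eqref{cell} changes the integral by an amount that vanishes with $\beta$.

\begin{lemma}\label{gprop}
The function $g$ is upper semicontinuous on $\Omega\times(\R^n\setminus\{0\})\times S^{n-1}$. It satisfies $g(x,-\xi,-\nu)=g(x,\xi,\nu)$ and $g(x,\xi,\nu)\le b+G(x,\xi\odot\nu)$. If $x\in\Omega$ and $m(x)\ge0$, then $|g(x,\xi,\nu)|\le C_1(1+|\xi|)$, with $C_1$ independent of $x$.
\end{lemma}

\begin{proof}
For $(\xi',\nu')$ close to $(\xi,\nu)$, take a rotation $R$ close to the identity with $R\nu=\nu'$. Then $y\mapsto R\,[w+(R^T\xi'-\xi)\chi](R^Ty)$ is a $(\xi',\nu')$-layer, and upper semicontinuity follows. The symmetry comes from $w\mapsto w-\xi$. For the upper bound take $w=\xi\min\{1,(y\cdot\nu)^+/t\}$ and optimize in $t$.

For the lower bound, let $w$ be a layer with energy $\gamma$ in \eqref{cell}. Let $\zeta$ equal $1$ on a cube of side $T$, centered at $0$ and aligned with the period cell, and decay linearly to $0$ at distance $1+|\xi|$ from it. Testing $m(x)\ge0$ with $\zeta w$ gives $0\le T^{n-1}(\gamma+C(1+|\xi|))+O(T^{n-2})$. Let $T\to\infty$.
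\end{proof}

\begin{proposition}\label{poly}
Let $B\supset\overline\Omega$ be an open ball, and let $\Sigma$ be the intersection with $B$ of a finite union of closed $(n-1)$-simplexes. If $u\in W^{1,\infty}(B\setminus\Sigma;\R^n)$ and $\Hn(\Sigma\setminus J_u)=0$, then
\[
\F''(u)\le\Psi(u)+C(1+\|u\|_\infty^2)\,\Hn(\Sigma\cap\partial\Omega).
\]
\end{proposition}

\begin{proof}
\textbf{Step one:} \emph{local construction.} Fix $\delta>0$. Near $\Hn$-a.e.\ $x_0\in\Sigma\cap\Omega$, the set $\Sigma$ is a hyperplane with normal $\nu$, the restrictions of $u$ to its two sides have Lipschitz extensions $u^\pm$, and $\xi:=[u](x_0)\ne0$. We may also assume that $x_0$ is a Lebesgue point of $g(x,[u],\nu_u)$ on $\Sigma$. Choose a layer $w$ and $\beta>0$ so that the energy in \eqref{cell}, computed with $S^\beta$, is less than $g(x_0,\xi,\nu)+\delta$. With $\chi$ as in \eqref{chi} and $y=(x-x_0)/\e$, set
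\[
u^{x_0}_\e(x):=u^-(x)+(u^+(x)-u^-(x)-\xi)\chi(y)+w(y),\qquad K^{x_0}_\e:=x_0+\e S^\beta .
\]
In a small ball $B_r(x_0)$, the function $u^{x_0}_\e$ equals $u$ outside an $O(\e)$-neighborhood of $\Sigma$. Its strain is bounded outside $K_\e^{x_0}$, and $\e\,e(u^{x_0}_\e)=e(w)(y)+O(r+\e)$ on $K^{x_0}_\e$. By periodicity and \eqref{cont}, for all small $r$,
\begin{multline}\label{localup}
\limsup_{\e\to0}\int_{B_r(x_0)}\Big[\big(\alpha\e|e(u^{x_0}_\e)|_\A^2+F_\infty(x,e(u_\e^{x_0}))\big)\one_{K_\e^{x_0}}+\frac1\e\psi\Big(\frac{\dist(x,K^{x_0}_\e)}\e\Big)\Big]dx\\
\le\int_{\Sigma\cap B_r(x_0)}\big(g(x,[u],\nu_u)+2\delta\big)\,d\Hn .
\end{multline}

\smallskip
\textbf{Step two:} \emph{gluing.} By the Vitali--Besicovitch theorem, finitely many such balls $B_i\subset\Omega$, with centers $x_i$ and disjoint closures, cover $\Sigma\cap\Omega$ up to $\Hn$-measure $\delta$. Let $B_i'$ be slightly smaller concentric balls, and let $\phi_i$ be cut-offs between $B_i'$ and $B_i$. Define
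\begin{align*}
u_\e&:=\sum_i\phi_iu_\e^{x_i}+\Big(1-\sum_i\phi_i\Big)\,u\,\min\{1,\dist(\cdot,\Sigma)/\e\},\\
K_\e&:=\bigcup_i\big(K_\e^{x_i}\cap\overline{B_i}\big)\cup\Big(\{\dist(\cdot,\Sigma)\le\e\}\setminus\bigcup_iB_i'\Big),
\end{align*}
and let $v_\e:=v_{\e,K_\e}$ as in \eqref{profile}. Then $(u_\e,v_\e)\in H^1\times V_\e$ converges to $(u,1)$ in $L^2$ and equals $(u,1)$ outside an $O(\e)$-neighborhood of $\Sigma$. Moreover $e(u_\e)\one_{\Omega\setminus K_\e}\to e(u)$ in $L^2$. So the elastic and potential energies on $\Omega\setminus K_\e$ converge together to $\int_\Omega f(x,e(u))$.

On $K_\e$ we have $v_\e=\alpha\e$, and Assumption \ref{hyp} 3) allows us to replace $F$ by $F_\infty$. The energy on $K_\e$ and the dissipation are then bounded, as $\e\to0$, by the sum of the right-hand sides of \eqref{localup} and of
\[
\sum_iC_i\,\Hn(\Sigma\cap B_i\setminus B_i')+C(1+\|u\|^2_\infty)\,\Hn\Big(\Sigma\cap\overline\Omega\setminus\bigcup_iB_i\Big).
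\]
The constants $C_i$ do not depend on $B_i'$, because the terms containing $\nabla\phi_i$ tend to zero in $L^2$. Let $B_i'\uparrow B_i$, and then let $\delta\to0$.
\end{proof}

\subsection{Recovery sequence in $SBD^2(\Omega)$}

We use two density theorems.

\begin{theorem}[{\cite[Theorem 1.1]{Cr}}]\label{cr}
For $u\in SBD^2(\Omega)$ there are $u_k\in SBV^2(\Omega;\R^n)\cap L^\infty$ such that $\|u_k-u\|_{BD}+\|e(u_k)-e(u)\|_{L^2}+\Hn(J_{u_k}\triangle J_u)\to0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{CT}}]\label{ct}
For $u\in SBV^2(B;\R^n)\cap L^\infty$ there are $u_k$ as in Proposition \ref{poly}, bounded in $L^\infty$, such that $u_k\to u$ in $L^1$, $\nabla u_k\to\nabla u$ in $L^2$, and
\[
\limsup_k\int_{J_{u_k}\cap\overline A}\gamma(x,[u_k],\nu_{u_k})\,d\Hn\le\int_{J_u\cap\overline A}\gamma(x,[u],\nu_u)\,d\Hn
\]
for all open $A\Subset B$ and all upper semicontinuous $\gamma\ge0$ with $\gamma(x,-\xi,-\nu)=\gamma(x,\xi,\nu)$.
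\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} b)]
By part a), it suffices to show $\F''\le\Phi$ on $SBD^2(\Omega)$.

Let first $u\in SBV^2(\Omega;\R^n)\cap L^\infty$. Extend it to $B$ by local reflections, so that $\Hn(J_u\cap\partial\Omega)=0$, and take $u_k$ from Theorem \ref{ct}. Both $\Hn(J_{u_k}\cap\Omega)$ and $\int_{J_{u_k}\cap\Omega}|[u_k]|$ are lower semicontinuous along this sequence, by Ambrosio's theorem \cite{AFP} and by the semicontinuity of the total variation. The choice $\gamma=1$ then gives $\Hn(J_{u_k}\cap\partial\Omega)\to0$. Next take $\gamma=g+C_1(1+|\xi|)$ for $x\in\Omega$ and $\xi\ne0$, and $\gamma=2C_1(1+|\xi|)$ elsewhere. This gives $\limsup_k\Psi(u_k)\le\Psi(u)$. Proposition \ref{poly} yields $\F''(u)\le\Psi(u)$.

For $u\in SBD^2(\Omega)$, take $u_k$ from Theorem \ref{cr}. Then $\int_{J_{u_k}\cup J_u}|[u_k]-[u]|\,d\Hn\to0$. Lemma \ref{gprop} and Fatou's lemma give $\limsup_k\Psi(u_k)\le\Psi(u)$. Hence $\F''\le\Psi$ on $SBD^2(\Omega)$.

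Finally, apply the relaxation theorem \cite[Theorem 9.8]{Dac} to the Carath\'eodory integrand $(x,X)\mapsto f(x,e(u)(x)+X^{sym})$. It provides $\varphi_k\in H^1_0(\Omega;\R^n)$ with $\varphi_k\to0$ in $L^2$ and $\int_\Omega f(x,e(u+\varphi_k))\to\int_\Omega\bar f(x,e(u))$. Thus $\F''(u)\le\lim_k\Psi(u+\varphi_k)=\Phi(u)$.
\end{proof}

\section{Compactness result and sharpness of the threshold}\label{s:sharp}

\subsection{Unstable potentials}

Call an open set $H$ a \emph{limit domain} at $x_0$ if $(\Omega-x_k)/r_k\to H$ locally in measure for some $x_k\to x_0$ and $r_k\to0$. The test functions in \eqref{margin} may become more and more complicated as $r\to0$. The next lemma shows that a negative margin is detected by one fixed test function.

\begin{lemma}\label{limitdom}
If $m(x_0)<0$, there are a limit domain $H$ at $x_0$, a compactly supported $\varphi\in H^1(\R^n;\R^n)$ and a compact set $K$ such that $e(\varphi)=0$ outside $K$ and $\int_{H\cap K}W(x_0,e(\varphi))<0$.
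\end{lemma}

\begin{proof}
Let $\widehat W$ be associated with $W(x_0,\cdot)$ as in Lemma \ref{convert}. By that lemma, applied to the intersection of $H$ with a large ball, it suffices to find $H$ and $\varphi$ with $\int_H\widehat W(e(\varphi))<0$. Since $\widehat W\le W(x_0,\cdot)$ and $\widehat W(0)=0$, we can take $H=\R^n$ if $x_0\in\Omega$. Let $x_0\in\partial\Omega$, and suppose that
\begin{equation}\label{contra}
\int_H\widehat W(e(\varphi))\ge0\quad\text{for all limit domains $H$ and all compactly supported }\varphi .
\end{equation}
We shall prove $m(x_0)\ge0$. Near $x_0$ write $\Omega=\{h>0\}$, where $h(x)=x_n-\gamma(x')$ and $\gamma$ is Lipschitz. Fix $\theta,\beta\in(0,\frac12)$.

\smallskip
\textbf{Step one:} \emph{an inequality on small cubes.} Let $Q$ be a cube of center $y$ and side $d/\theta^2$. We claim that, if $d$ and $|y-x_0|$ are small enough, there is a limit domain $H$ with
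\[
Q\cap\{h>2\beta d\}\subset Q\cap(y+dH)\subset\{h>\beta d\}.
\]
Indeed, let $y_k\to x_0$ and $d_k\to0$. A subsequence of $h(y_k+d_k\,\cdot)/d_k$ converges locally uniformly to some $h_\infty$, which is either of the form $x_n-\gamma_\infty(x')$ or identically $\pm\infty$. The set $H:=\{h_\infty>3\beta/2\}$ is a limit domain and has the required property for large $k$. This proves the claim.

By \eqref{contra} and scaling, the hypothesis of Lemma \ref{local} holds on these cubes for
\[
O:=\{h>\beta d\},\qquad V(x,M):=\widehat W(M)+C\br M\one_{\{h\le2\beta d\}}(x).
\]

\smallskip
\textbf{Step two:} \emph{an inequality on strips.} Let $\varphi\in H^1_0(B_r(x_0);\R^n)$, and set
\[
I(s,t):=\int_{\{s<h<t\}}\br{e(\varphi)},\qquad\Delta\varphi:=\varphi-2\varphi(\cdot+de_n)+\varphi(\cdot+2de_n).
\]
Let $s\in\{\beta,1\}$. Divide $\{sd<h<4d\}$ into vertical columns of width $cd$, with $c$ so small that each column is star-shaped with respect to a ball of radius comparable to $d$. The Korn--Poincar\'e inequalities in $L^1$ and $L^2$ hold uniformly on the columns, and $\Delta$ annihilates rigid motions. Hence
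\[
\int_{\{sd<h<2d\}}\br{\Delta\varphi/d}\le CI(sd,4d).
\]
It follows that $z:=\min\{1,(2-h/d)^+\}\,\Delta\varphi$ satisfies
\[
\int_O\br{z/d}\le CI(\beta d,4d),\qquad\int_O\br{e(z)-e(\varphi)\one_{\{h<d\}}}\le CI(d,4d).
\]
Apply \eqref{allcubes} with $\phi=1$ and side length $d/\theta^2$. Since $\widehat W$ also satisfies \eqref{cont} with $\e=1$, we find
\begin{equation}\label{strip}
\int_{\{\beta d<h<d\}}\widehat W(e(\varphi))\ge-C\theta I(\beta d,d)-C_\theta\big[I(\beta d,2\beta d)+I(d,4d)\big],
\end{equation}
with constants independent of $\beta$. If $r$ is small, Step one justifies this for $d\le Cr/\beta$. For larger $d$ the left-hand side vanishes. So \eqref{strip} holds for all $d>0$.

\smallskip
\textbf{Step three:} \emph{averaging over scales.} Divide \eqref{strip} by $d$ and integrate over $d\in(0,\infty)$. We obtain
\[
\int_{\Omega\cap\{e(\varphi)\ne0\}}W(x_0,e(\varphi))\ge\int_\Omega\widehat W(e(\varphi))\ge-\Big(C\theta+\frac{C_\theta}{|\log\beta|}\Big)\int_\Omega\br{e(\varphi)}.
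\]
The coefficient can be made arbitrarily small by choosing first $\theta$ and then $\beta$. Since $\br M\le C(W(x_0,M)+C|M|)$, this gives $m(x_0)\ge0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of b)]
Take $H=\lim(\Omega-x_k)/r_k$, $\varphi$ and $K$ from Lemma \ref{limitdom}, and let $\e_k:=r_k^{n+1/2}$. For $u\in C^\infty(\overline\Omega;\R^n)$ set
\[
u_k:=u+\frac{r_k}{\e_k}\varphi\Big(\frac{\cdot-x_k}{r_k}\Big),\qquad v_k:=v_{\e_k,\,x_k+r_kK}.
\]
Then $\|u_k-u\|_{L^1}\le Cr_k^{1/2}$ and $v_k\to1$ in $L^1$. Since $\e_k/r_k\to0$ and $K$ is compact, Assumption \ref{hyp} and dominated convergence give
\[
r_k^{1/2}\F_{\e_k}(u_k,v_k)\to\int_{H\cap K}W(x_0,e(\varphi))<0 .
\]
So the upper $\Gamma$-limit along $\e_k$ is $-\infty$ at $(u,1)$. By lower semicontinuity the same holds for every $u\in L^1$.

If $x_0\in\Omega$, or if $\partial\Omega$ is $C^1$ near $x_0$, then up to a null set $H$ is $\R^n$ or a translate of the tangent half-space. It is therefore obtained along every sequence $r_k\to0$, with suitable centers.
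\end{proof}

\begin{proof}[Proof of a)]
If $m>0$, then \eqref{apriori} is Proposition \ref{coercive}, and compactness follows from \eqref{comp}. Conversely, assume \eqref{apriori}. By \eqref{basic}, for some $\delta>0$ the energies with potential $F-\delta|M|$ are bounded below on $\{\|u\|_{L^1}\le1\}$, uniformly for small $\e$. Their margin is $m-\delta$, so part b) forces $m\ge\delta$.
\end{proof}

\section{Selected applications}\label{s:appl}

\subsection{Convex potentials}

\begin{proof}[Proof of Corollary \ref{convex}]
We have $W\ge G$, with equality when $\alpha|M|_\A^2=\psi(0)$. This proves the first two assertions of a).

Now let $F_\infty(x,\cdot)$ be convex and let $w$ be a $(\xi,\nu)$-layer. Every line parallel to $\nu$ meets $S_w$, and each of its two unbounded parts outside $S_w$ contributes at least $\int_0^1\psi$. Hence
\begin{equation}\label{atleastb}
\int_{(P+\R\nu)\setminus S_w}\psi(\dist(y,S_w))\,dy\ge b\,\Hn(P).
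\end{equation}
The rest of the integral in \eqref{cell} is at least $\int_{P+\R\nu}G(x,e(w))$. By Jensen's inequality this is at least $\Hn(P)\,G(x,\xi\odot\nu)$. With Lemma \ref{gprop}, the formula for $g$ follows.

If $x\in\Omega$, choose $T\in\Ms$ with $F_\infty(x,M)\ge T\cdot M$ for all $M$. Since $\int T\cdot e(\varphi)=0$ for compactly supported $\varphi$, we get $m(x)\ge a/\sqrt\kappa$.

Let $x$ be a $C^1$ boundary point and $\nu:=\nu_\Omega(x)$. Suppose that $G(x,\xi\odot\nu)>0$ for all $\xi\ne0$. For small $\delta>0$, the sublinear function $G(x,\cdot)-\delta|\cdot|_\A$ is nonnegative on the subspace $\{\xi\odot\nu:\xi\in\R^n\}$. The Hahn--Banach theorem gives $T\in\Ms$ with $T\nu=0$ and $G(x,M)\ge\delta|M|_\A+T\cdot M$. For $\varphi\in H^1_0(B_r(x);\R^n)$, the trace and Sobolev inequalities in $BD(\Omega)$ give
\[
\Big|\int_\Omega T\cdot e(\varphi)\Big|=\Big|\int_{\partial\Omega}T(\nu_\Omega-\nu)\cdot\varphi\,d\Hn\Big|\le o(1)\int_\Omega|e(\varphi)|\qquad\text{as }r\to0 .
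\]
Thus $m(x)>0$.

Suppose instead that $G(x,\xi\odot\nu)<0$ for some $\xi$. Rescale $\xi$ so that $W(x,\xi\odot\nu)<0$. Let $\varphi(y):=\xi\,(y\cdot\nu+\beta)^+\eta(y)$, where $\eta$ is a smooth cut-off that is independent of $y\cdot\nu$ near $\nu^\perp$. On the half-space $\{y\cdot\nu<0\}$, the numerator in \eqref{margin} is at most
\[
\beta\int_{\nu^\perp\cap\{\eta>0\}}W(x,\eta\,\xi\odot\nu)\,d\Hn+o(\beta).
\]
This is negative if $\eta=1$ on most of $\nu^\perp\cap\{\eta>0\}$ and $\beta$ is small. Since $(\Omega-x)/r$ converges to this half-space, the rescalings of $\varphi$ show that $m(x)<0$.

Finally, take $\Omega$ of class $C^1$, $\A=\kappa^{-1}\mathrm{Id}$ and $F=-\sigma M_{11}$. At a point where $\nu_\Omega=e_1$ we have $G(e_1\odot\nu_\Omega)=a/\sqrt\kappa-\sigma$. By Theorem \ref{sharp} b), the constant in a) is optimal.
\end{proof}

\subsection{Fluid-driven fracture}

Let $\Omega$ be of class $C^1$, and let $\A M\cdot M=\mu_0|M|^2+\frac{\lambda_0}2(\tr M)^2$ with Lam\'e constants $\mu_0>0$ and $\lambda_0\ge0$. Take $F=-p(x,v)\tr M$ with $p$ continuous. Since $|\xi\odot\nu|_\A^2=\frac{\mu_0}2|\xi|^2+\frac{\lambda_0+\mu_0}2(\xi\cdot\nu)^2$, the $\Gamma$-limit is \eqref{old} whenever
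\[
\max_{x\in\partial\Omega}|p(x,0)|<\sqrt{2\alpha\psi(0)(\lambda_0+2\mu_0)} .
\]
If the opposite strict inequality holds, the $\Gamma$-limit is $-\infty$ at every $(u,1)$. The size of the pressure inside $\Omega$ plays no role.

\subsection{A cohesive law that is not affine}

Let $n=2$, $\A=\mathrm{Id}$ and $\alpha=\psi(0)=1$. Let $\mathcal C$ be the union of the two rays generated by $e_1\otimes e_1$ and $-e_2\otimes e_2$. For $\delta\in(0,1)$ take $F(M):=\dist(M,\mathcal C)-(2-\delta)|M|$. Then
\[
W(M)=(|M|-1)^2+\dist(M,\mathcal C)+\delta|M|,\qquad m\ge\delta .
\]
Set $\nu:=(1,1)/\sqrt2$, $\xi:=(1,-1)/\sqrt2$ and $\gamma(t):=g(t\xi,\nu)$. We claim that, for some $c>0$ independent of $\delta$,
\begin{equation}\label{nonaffine}
\gamma(0^+)=b,\qquad\limsup_{t\to\infty}\gamma(t)/t\le\delta,\qquad\gamma(1)\ge b+c .
\end{equation}
So $\gamma$ is not affine when $\delta<c$, and no $1$-homogeneous substitute for $F_\infty$ makes \eqref{old} correct.

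The first claim follows from \eqref{atleastb} and Lemma \ref{gprop}.

For the second, let $\Omega$ be a unit square centered at $0$ with two sides parallel to $\nu$. Let $\lfloor\cdot\rfloor_s$ denote rounding down to a multiple of $s:=\rho/N$. In the strip $\{0<x\cdot\nu<\rho\}$, replace $t\xi\one_{\{x\cdot\nu>0\}}$ by the piecewise rigid map
\[
\frac t\rho\Big[(\xi\otimes\nu)^{skew}x+\tfrac12\big(\lfloor x_1\rfloor_s,-\lfloor x_2\rfloor_s\big)\Big].
\]
As $\rho\to0$, the jumps inside the strip have total length $2N+o(1)$. They have size $t/(2N)$ and satisfy $[u]\odot\nu_u\in\mathcal C$. The jumps on the two sides of the strip have size at most $Ct/N$. Since $\Phi$ is lower semicontinuous and $g\le b+G$, we get $\gamma(t)\le(2N+2)b+\delta t+Ct/N$. Let $t\to\infty$ and then $N\to\infty$.

For the third, let $w$ be a $(\xi,\nu)$-layer of period $T$ with energy at most $b+c$, where $c\le\min\{1,b/10\}$. We integrate over the fundamental domain $\{0<y_1<T/\sqrt2\}$. By \eqref{atleastb}, $I:=\int_{S_w}W(e(w))\le cT$. We have $\int\det\nabla w=0$, and the quadratic form $4M_{12}^2-2M_{11}M_{22}$ vanishes on $\mathcal C$, so it is at most $C|M|\dist(M,\mathcal C)\le CW(M)$. Therefore
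\[
\int|\partial_2w_1|^2\le\int\big(4e_{12}(w)^2-2e_{11}(w)e_{22}(w)\big)\le CI .
\]
Also $1\le CW(M)+2(M_{11}-M_{22})$ and $\int(e_{11}(w)-e_{22}(w))=T$, whence $|S_w|\le CT$.

Consider the integral of $\psi(\dist(\cdot,S_w))$ on a vertical line, outside $S_w$. The two unbounded parts contribute at least $b$ together, and a bounded gap of length $l$ contributes at least $b\min\{1,l/2\}$. Let $X$ be the set of $y_1$ for which the gaps have total length less than $2$. Then $(b+c)T\ge\sqrt2\,bT-b|X|$, so $|X|\ge T/4$. On each vertical line, $w_1$ changes by $1/\sqrt2$ between the first and last points of $S_w$. The Cauchy--Schwarz inequality gives
\[
\tfrac12|X|^2\le(|S_w|+2T)\int|\partial_2w_1|^2\le Cc\,T^2 .
\]
This is impossible for small $c$, and \eqref{nonaffine} follows.

\subsection{The borderline case}

Consider
\[
F^0:=-2\sqrt{\alpha\psi(v)}\,|M|_\A,\qquad F^1:=F^0-\sqrt v\,(1-v)|M| .
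\]
Both vanish at $v=1$ and have $F_\infty=-a|M|_\A$. They thus share the same margin $m\ge0$. For $F^0$ we have $\F_\e\ge0$, since $v\ge\alpha\e$.

For $F^1$, let $K$ be a slab of width $\e^{1/4}$, orthogonal to $e_1$, through a fixed point of $\Omega$. Let $u_\e$ vanish outside $K$ and be, in $K$, a fine sawtooth function of $x_1$ with $\alpha\e^2|e(u_\e)|_\A^2=\psi(\alpha\e)$. We can arrange that $u_\e\to0$ uniformly, while $\F_\e(u_\e,v_{\e,K})\le C-c\,\e^{-1/4}\to-\infty$. By Theorem \ref{sharp} a), $m$ vanishes somewhere. So when $\min m=0$, no criterion involving only $F_\infty$ and $F(\cdot,\cdot,1)$ can decide whether the limit is $-\infty$.

\section{Appendix}

\subsection{A piecewise Korn--Poincar\'e inequality on a lattice}

We prove the estimate used in Proposition \ref{surface}. Comparing displacements along segments that avoid the crack goes back to \cite{CCF}, and the packing condition \eqref{carleson} is of the kind used in \cite{DS}.

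A \emph{cell} is a closed unit cube of the integer grid. Two cells are \emph{adjacent} if they touch. Dyadic cubes always have side at least $1$. A \emph{configuration} consists of a finite family $\cS$ of cells, contained in a cube of side $R$, together with rigid motions $\ra_z$ and weights $\omega(z)\ge0$ for $z\in\cS$, such that:
\begin{itemize}
\item $\omega(z)\ge1$ if $z$ is adjacent to a cell outside $\cS$;
\item $\sup_z|\ra_z-\ra_{z'}|^2\le\omega(z)$ if $z,z'\in\cS$ are adjacent.
\end{itemize}
We write $\omega(X)$ for the total weight of the cells of $\cS$ contained in $X$. A subfamily is \emph{$t$-rigid} if each of its connected components $P$ admits a rigid motion $\ra_P$ with $\sup_z|\ra_z-\ra_P|\le t$ for all $z\in P$.

\begin{proposition}\label{rigid}
For each $\theta\in(0,1)$ there is $C_\theta$, depending only on $\theta$ and $n$, such that every configuration becomes $C_\theta\sqrt R$-rigid after at most $\theta\,\omega(\cS)$ cells are discarded.
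\end{proposition}

We first treat configurations of bounded density.

\begin{lemma}\label{density}
Let $\Lambda\ge1$ and $\gamma>0$. Suppose that $\omega(Q)\le\Lambda s^{n-1}$ for every dyadic cube $Q$ of side $s$. Then there are dyadic cubes $Q_l$, of sides $r_l$, such that $\sum_lr_l^{n-1}\le\gamma\,\omega(\cS)$ and the cells of $\cS$ contained in no $Q_l$ form a $C(n,\Lambda,\gamma)\sqrt R$-rigid family.
\end{lemma}

\begin{proof}
Constants $c,C$ may depend on $n$ and $\Lambda$. We use the standard fact that the supremum on a ball of a polynomial of degree at most $2$ is controlled by the mean of its modulus on any subset of comparable measure.

Let $U$ be the union of the cells of $\cS$, and let $\Sigma:=\partial U$. Take cut-offs $\zeta_z$ between $z$ and $2z$, and set $u:=\sum_{\cS}\zeta_z\ra_z/\sum_\cS\zeta_z$ in $U$ and $u:=0$ outside. On a cell $z\in\cS$ we have $|u-\ra_z|^2+|e(u)|^2\le C\omega(z)$. Hence $\Hn(\Sigma)\le C\omega(\cS)$ and
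\begin{equation}\label{morrey}
\Hn(\Sigma\cap B_\rho)+\int_{B_\rho}|e(u)|^2\le C\rho^{n-1}\qquad\text{for all balls of radius }\rho\ge1 .
\end{equation}

Fix a small $\eta=\eta(n)>0$ and a large $K=K(n,\Lambda)\ge4\sqrt n$, both specified in Step two. For a dyadic cube $q$ of side $s$, let $B_q$ be the concentric ball of radius $2Ks$. Call $q$ \emph{good} if $\Hn(\Sigma\cap\operatorname{int}q)\le\eta s^{n-1}$. By Theorem \ref{ccs}, \eqref{morrey} and the Korn--Poincar\'e and Chebyshev inequalities, a good cube has a rigid motion $\ra_q$ and a subset $Z_q$ with
\begin{equation}\label{goodq}
|Z_q|\le C_n\eta|q|,\qquad|u-\ra_q|\le C\sqrt s\ \text{ on }q\setminus Z_q .
\end{equation}
The cells of $\cS$ are good, and for them we keep the given $\ra_z$.

For $x\notin\Sigma$ and $\xi\in S^{n-1}$, let $l(x,\xi)$ be the length of the component of $(x+\R\xi)\setminus\Sigma$ containing $x$. Call a good cube $q$ \emph{enclosed} if $l\le2Ks$ on at least half of $q\times S^{n-1}$. Let $q_i$ be the enclosed cubes, with sides $s_i$, balls $B_i$ and motions $\ra_i$.

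\smallskip
\textbf{Step one:} \emph{there are few enclosed cubes.} We claim that
\begin{equation}\label{carleson}
\sum_is_i^{n-1}\le C\omega(\cS),\qquad\sum_{q_i\subset B_\rho}s_i^{n-1}\le C\rho^{n-1}\quad\text{for every ball }B_\rho .
\end{equation}
Let $c_1:=1/(16n)$. If $x\in q_i$ and $l(x,\xi)<c_1s_i$, then either $\dist(x,\partial q_i)\le c_1s_i$, or the segment $[x,x+c_1s_i\xi]$ meets $\Sigma\cap\operatorname{int}q_i$. This happens on a fraction at most $2nc_1+c_1\eta\le\frac14$ of $q_i\times S^{n-1}$. Therefore
\[
s_i^{n-1}\le C\int_{S^{n-1}}\int_{q_i}\frac{\one_{\{c_1s_i\le l\le2Ks_i\}}}{l(x,\xi)}\,dx\,d\xi .
\]
Each pair $(x,\xi)$ is counted for a bounded number of indices $i$. For fixed $\xi$, the integral of $1/l$ along a line counts bounded segments, and each of them ends on $\Sigma$. The area formula now bounds the first sum in \eqref{carleson} by $C\Hn(\Sigma)$ and the second by $C\Hn(\Sigma\cap B_{C\rho})$.

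\smallskip
\textbf{Step two:} \emph{the other good cubes have a parent.} Let $q$ be good and not enclosed. We claim that there is a good cube $q'$ of side $2s$ with
\begin{equation}\label{parent}
\dist(q,q')\le Ks,\qquad\sup_{B_q}|\ra_q-\ra_{q'}|\le C\sqrt s .
\end{equation}
Consider the pairs $(x,y)$ with $x\in q$ and $|y-x|<Ks$. At least a quarter of them satisfy $[x,y]\cap\Sigma=\emptyset$. Those with $x\in Z_q$, or with $y\in Z_{q'}$ for a good cube $q'$ of side $2s$, form a fraction at most $C_n\eta$. By \eqref{morrey}, those with $y$ in a cube of side $2s$ that is not good form a fraction at most $C/(\eta K)$. We fix $\eta$ and then $K$ so that both fractions are below $\frac1{16}$.

Then there are a good cube $q'$ of side $2s$ and a set $X\subset(q\setminus Z_q)\times(q'\setminus Z_{q'})$ of such pairs, with $|X|\ge cs^{2n}$, whose segments avoid $\Sigma$. For a.e.\ $(x,y)\in X$, integrate $e(u)$ along the segment and use \eqref{goodq} and $(\ra_{q'}(y)-\ra_{q'}(x))\cdot(y-x)=0$. This gives
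\[
|(\ra_q-\ra_{q'})(x)\cdot(y-x)|\le Cs^{3/2}+Cs^2\int_0^1|e(u)|(x+t(y-x))\,dt .
\]
By \eqref{morrey}, the mean of the last integral over $X$ is at most $Cs^{-n}\int_{B_q}|e(u)|\le Cs^{-1/2}$. The left-hand side is the modulus of a polynomial in $(x,y)$, so it is at most $Cs^{3/2}$ on all of $B_q\times B_q$. This proves \eqref{parent}.

\smallskip
\textbf{Step three:} \emph{roots.} Start from $z\in\cS$ and pass to parents until the cube is enclosed or has side at least $2R$. In the first case, let $i(z)$ be the index of that cube. In the second, put $i(z):=\infty$, with the conventions $\ra_\infty:=0$, $s_\infty:=\infty$ and $B_\infty:=\R^n$. In this case $u=0$ on three quarters of the last cube $q$, so $\sup_{B_q}|\ra_q|\le C\sqrt R$.

The sides double along the chain, so $3z\subset B_q$ for each of its cubes $q$. Summing \eqref{parent}, we find $t_0=C\sqrt R$ such that, for adjacent $z,z'\in\cS$,
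\begin{equation}\label{root}
3z\subset B_{i(z)},\qquad\sup_z|\ra_z-\ra_{i(z)}|\le t_0,\qquad\sup_{z'}|\ra_{i(z')}-\ra_{i(z)}|\le t_0 .
\end{equation}

\smallskip
\textbf{Step four:} \emph{discarding cells.} We say that a family of cells \emph{costs} at most $\sum r_l^{n-1}$ if it is covered by dyadic cubes of sides $r_l$. Let $N$ and $L$ be large integers.

(i) Let $\Pi_s$ be the union of the faces of the grid $y+Ns\mathbb Z^n$, so that $\Pi_{2s}\subset\Pi_s$. For a uniformly distributed shift $y$, the ball $B_i$ meets $\Pi_{s_i}$ with probability at most $C/N$. By \eqref{carleson} we can fix $y$ so that the cells in these balls cost at most $C\omega(\cS)/N$. Discard them.

(ii) Call $(i,j)$ a \emph{pair} if $i\ne\infty$, $s_i\le s_j$ and $\dist(B_i,B_j)\le\sqrt nNs_j$. Summing first over $i$ and using both parts of \eqref{carleson}, we get $\sum_{\text{pairs}}s_i^{n-1}\le C_N\omega(\cS)$. Let $d_{ij}:=\sup_{B_i}|\ra_i-\ra_j|$. Among the values $t=L^kt_0$, $0\le k<L$, there is one for which the pairs with $t<d_{ij}\le Lt$ carry at most a fraction $1/L$ of this sum. For these pairs discard the cells in $B_i$. The cost is at most $C_N\omega(\cS)/L$.

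(iii) For each pair with $d_{ij}>Lt$, discard the cells contained in $B_i\cap\{|\ra_i-\ra_j|\le2t\}$. If there is such a cell, the skew-symmetric matrix $\nabla(\ra_i-\ra_j)$ has norm at least $cLt/s_i$. Its largest singular value has multiplicity at least two. So the set in question lies within distance $\rho:=Cs_i/L$ of an $(n-2)$-plane, and $\rho\ge\frac12$ because it contains a cell. It therefore costs at most $C(s_i/\rho)^{n-2}\rho^{n-1}\le Cs_i^{n-1}/L$. The total is again at most $C_N\omega(\cS)/L$.

Choosing $N$ and then $L$ large, the overall cost is at most $\gamma\,\omega(\cS)$.

\smallskip
\textbf{Step five:} \emph{the remaining components are rigid.} Let $P$ be a component of the remaining cells. Among the indices $i(z)$, $z\in P$, let $j$ have the largest side. If $j\ne\infty$, then $P$ avoids $\Pi_{s_j}$ by (i), so its diameter is at most $\sqrt nNs_j$. Thus, for each $z\in P$, either $(i(z),j)$ is a pair or $i(z)=j=\infty$. Put $d_{\infty\infty}:=0$.

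The inequality $d_{i(z)j}\le t$ holds when $i(z)=j$. Suppose that it holds for $z$, and let $z'\in P$ be adjacent to $z$. By \eqref{root}, $\sup_{z'}|\ra_{i(z')}-\ra_j|\le t_0+t\le2t$. Then $d_{i(z')j}\le Lt$ by (iii), and hence $d_{i(z')j}\le t$ by (ii). So the inequality holds throughout $P$, and $\sup_z|\ra_z-\ra_j|\le2L^Lt_0$ for all $z\in P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
We argue by induction on the number of cells. Fix $\Lambda=C_n/\theta$ with $C_n$ large, and $\gamma:=1/(12\Lambda)$. Let $C_\theta$ be the constant of Lemma \ref{density} for $3\Lambda$ and $\gamma$. We first find a nonempty $C_\theta\sqrt R$-rigid family $\cP\subset\cS$ such that
\begin{equation}\label{peel}
\#\{(z,z')\in\cP\times(\cS\setminus\cP):\ z,z'\text{ adjacent}\}\le\tfrac\theta2\,\omega(\cP).
\end{equation}

Suppose that some dyadic cube $Q$, of side $s$, has $\omega(Q)>\Lambda s^{n-1}$, and take a minimal one. If $s=1$, then $\cP:=\{Q\}$ satisfies \eqref{peel}. If $s>1$, let $\cS'$ consist of the cells of $\cS$ in $Q$, and add $1$ to the weight of those touching $\partial Q$. This is a configuration of total weight at most $2\omega(\cS')$, and by minimality it satisfies the hypothesis of Lemma \ref{density} with constant $3\Lambda$. If there is no such cube $Q$, let $\cS':=\cS$.

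In the last two cases, apply Lemma \ref{density} to $\cS'$ and let $\cP$ be the resulting rigid family. Then $\sum r_l^{n-1}\le2\gamma\,\omega(\cS')$. Hence $\omega(\cS'\setminus\cP)\le3\Lambda\sum r_l^{n-1}\le\omega(\cS')/2$, and $\omega(\cP)\ge\omega(\cS')/2>0$. Each adjacency counted in \eqref{peel} crosses $\partial Q$ or some $\partial Q_l$. Their number is at most a dimensional multiple of $\omega(\cS')/\Lambda$, which proves \eqref{peel}.

Now discard the cells of $\cP$ that are adjacent to $\cS\setminus\cP$. Add $1$ to the weight of the cells of $\cS\setminus\cP$ that are adjacent to $\cP$, and apply the induction hypothesis to $\cS\setminus\cP$. The two remaining families are not adjacent, so their union is $C_\theta\sqrt R$-rigid. The number of discarded cells is at most
\[
\tfrac\theta2\,\omega(\cP)+\theta\big(\omega(\cS\setminus\cP)+\tfrac\theta2\,\omega(\cP)\big)\le\theta\,\omega(\cS).\qedhere
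\]
\end{proof}

\end{document}
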